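\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathfrak{t}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{Geometric formality and Chern numbers of generalized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all geometrically formal generalized flag manifolds. They are the products of Hermitian symmetric spaces and of copies of the twistor space of $G_2/SO(4)$. In every other case the real cohomology ring does not embed in any exterior algebra. The classification extends to the simply connected homogeneous spaces of positive Euler characteristic whose irreducible factors have non-zero second Betti number. It rests on a description of all derivations of the cohomology ring. We also prove that the top power of $c_1$ distinguishes the invariant complex structures of every partial flag manifold with three blocks, and that this fails for some partial flag manifolds with more blocks.
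\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the class of generalized flag manifolds
$$
X=G/H \ ,
$$
where $G$ is a compact connected semisimple Lie group and $H$ is the centralizer of a torus. Every such space is a product of irreducible ones, meaning that $G$ is simple and $H\neq G$. Kotschick and Terzi\'c~\cite{KT2} studied the family
$$
F_n=SU(n+2)/S(U(n)\times U(1)\times U(1)) \ .
$$
They proved that for $n\geq 1$ no manifold with the cohomology ring of $F_n$ is geometrically formal, and that for $n\geq 2$ the Chern number $c_1^{2n+1}$ tells apart the two invariant complex structures of $F_n$. Our main purpose is to replace the first of these results by a complete classification. We also examine how far the second one extends.

\subsection{Geometric formality}

Following Kotschick~\cite{K}, a Riemannian metric on a closed manifold is called formal if its harmonic forms are closed under the wedge product, and a manifold admitting such a metric is called geometrically formal. The standard examples are the compact symmetric spaces. Some non-symmetric homogeneous examples, of Euler characteristic zero, were found in~\cite{KT3}.

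For flag manifolds, geometric formality has been ruled out one family at a time. The complete flag manifolds of the classical groups and of $G_2$, and some related spaces, were treated in~\cite{KT1}, and the $F_n$ in~\cite{KT2}. Grama, Negreiros and Oliveira~\cite{GNO} added the remaining complete flag manifolds and further families of partial ones. These arguments compare the kernels of several harmonic $2$-forms. They do not reach spaces with $b_2=1$, such as the isotropic Grassmannians.

We prove in Theorem~\ref{t:main} that \emph{a generalized flag manifold is geometrically formal if and only if all its irreducible factors appear in Figure~\ref{list}}. No invariance is assumed of the metric. The obstruction depends only on the real cohomology ring, and it applies to every closed oriented manifold whose cohomology contains that ring. It also shows that the flag manifolds which are not geometrically formal are neither elliptic in Gromov's sense nor quasiregularly elliptic.

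\begin{figure}[ht]
\begin{tabular}{|l|l|} \hline
Hermitian symmetric pairs & $SU(p+q)/S(U(p)\times U(q))$ \\
 & $Q^n=SO(n+2)/(SO(n)\times SO(2))$, $n\geq 3$ \\
 & $Sp(n)/U(n)$, \ $SO(2n)/U(n)$ \\
 & $E_6/(Spin(10)\cdot U(1))$, \ $E_7/(E_6\cdot U(1))$ \\ \hline
Hermitian symmetric & $Sp(n)/(U(1)\times Sp(n-1))=\C P^{2n-1}$ \\
under a larger group & $SO(2n+1)/U(n)=SO(2n+2)/U(n+1)$ \\
 & $G_2/U(2)=Q^5$ \\ \hline
twistor space of $G_2/SO(4)$ & $Z=G_2/U(2)$, for the other subgroup $U(2)$ \\ \hline
\end{tabular}
\caption{The geometrically formal irreducible flag manifolds}\label{list}
\end{figure}

\subsection{Derivations of the cohomology ring}

The proof has two steps. First, if the cohomology ring of a flag manifold embeds in an exterior algebra, then the K\"ahler class is sent to any prescribed class of positive degree by a suitable derivation of the ring. This uses the dual Lefschetz operator, which was applied to formal metrics by Grosjean and Nagy~\cite{GN}; compare also~\cite{N}. Here the hard Lefschetz theorem takes the place of the metric.

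Second, we show in Theorem~\ref{t:der} that the derivations of $H^*(G/H;\R)$ are generated by the gradients of the basic invariants of the Weyl group of $G$. This holds for every connected subgroup $H$ of equal rank, and sharpens the theorem of Shiga and Tezuka~\cite{ST} that there are no derivations of negative degree. Together, the two steps give an inequality between the degrees of the invariants of $G$ and of $H$, from which the classification can be read off.

\subsection{Other homogeneous spaces}

Suppose that $G$ is simple and that $H$ is a connected subgroup of equal rank, not necessarily the centralizer of a torus. We prove in Theorem~\ref{t:equal} that if $b_2(G/H)>0$, then Figure~\ref{list} still contains all the geometrically formal examples. We do not settle the case $b_2=0$, that is, the case of semisimple $H$. There the pointwise obstruction can disappear, as we show for the Wallach spaces $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$. Their invariant metrics are not formal by work of Amann and Ziller~\cite{AZ}.

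\subsection{Chern numbers}

Borel and Hirzebruch~\cite{BH} noticed that $c_1^5$ takes two values on the invariant complex structures of $F_2$. Besides the calculations for $F_n$ in~\cite{KT2}, there are calculations for individual spaces in~\cite{GNO,KTh}, and general formulae due to Li and Zhao~\cite{LZ}. In Theorem~\ref{t:Chern} we consider $c_1^d$ on an arbitrary partial flag manifold of $SU(N)$ of complex dimension $d$. It takes at least two values whenever there are two non-isomorphic invariant complex structures, and it separates all of them if there are three blocks. For arbitrarily many blocks it does not always separate them.

\subsection*{Outline of the paper}

Section~\ref{s:Lef} contains the linear algebra behind our obstruction, and Section~\ref{s:der} determines the derivations of the cohomology ring. These are combined in Section~\ref{s:class} to classify the geometrically formal flag manifolds. Section~\ref{s:equal} deals with other subgroups of equal rank. Section~\ref{s:Chern}, on Chern numbers, is independent of the others. In Section~\ref{s:final} we discuss what remains open.

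All manifolds are connected, and cohomology has real coefficients unless indicated otherwise. An embedding of graded algebras is an injective unital homomorphism preserving degrees.

\section{Lefschetz subalgebras of exterior algebras}\label{s:Lef}

We start from an observation of Kotschick~\cite{K}.

\begin{lem}\label{l:eval}
Let $M$ be a closed oriented manifold with a formal metric, and let $p\in M$. Evaluation of harmonic forms at $p$ is an embedding $H^*(M)\to\Ext T_p^*M$, whose image is invariant under the Hodge star.
\end{lem}
\begin{proof}
The harmonic forms are an algebra isomorphic to $H^*(M)$, and are preserved by $*$. If $\alpha\neq 0$ is harmonic, then $\alpha\wedge *\alpha$ is harmonic of top degree. Thus $|\alpha|$ is constant, and $\alpha_p\neq 0$.
\end{proof}

By a Lefschetz algebra we mean a finite-dimensional commutative graded real algebra $A=A^0\oplus A^2\oplus\ldots\oplus A^{2d}$ with $A^0=\R$, satisfying Poincar\'e duality, together with a class $\omega\in A^2$ such that $\omega^{d-k}\colon A^k\to A^{2d-k}$ is bijective for all $k\leq d$. The cohomology of a generalized flag manifold, with a K\"ahler class, is an example.

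\begin{prop}\label{p:Lef}
Suppose that the Lefschetz algebra $(A,\omega)$ embeds in $\Ext V$ for some finite-dimensional real vector space $V$. Then for every homogeneous $u\in A$ of positive degree there is a derivation $\delta$ of $A$ with $\delta(\omega)=u$.
\end{prop}
\begin{proof}
As $\omega^d\neq 0=\omega^{d+1}$, the image of $\omega$ has the form $\sum_{j=1}^d e_j\wedge e_j'$ with linearly independent $e_j,e_j'\in V$. Let $U$ be the span of these vectors, and choose a projection $V\to U$. The composition $A\to\Ext V\to\Ext U$ is non-zero on $\omega^d$. By Poincar\'e duality every non-zero ideal of $A$ contains $\omega^d$, so this composition is injective. We may therefore assume that $A\subset\Ext U$.

Let $i_j$ and $i_j'$ be the contractions with the basis dual to $e_j,e_j'$. Let $L$ be multiplication by $\omega$, and put $\Lambda=\sum_j i_j'i_j$. We recall the standard facts about these operators. On $\Ext^kU$ one has $[\Lambda,L]=d-k$. If $v\in\Ext^kU$ with $k\leq d$ satisfies $\omega^{d-k+1}v=0$, then $\Lambda v=0$, and hence
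\begin{equation}\label{eq:sl2}
\Lambda(\omega^mv)=m(d-k-m+1)\,\omega^{m-1}v \qquad\textrm{for}\quad m\geq 1 \ .
\end{equation}
The Lefschetz decomposition of $A$ says that $A$ is spanned by elements $\omega^m v$, where $m\geq 0$ and $v\in A^k$ is of this kind. Thus $\Lambda(A)\subset A$.

Now let $u\in A^k$ with $k>0$, and define $\delta_u\colon A\to A$ by
$$
\delta_u(v)=\Lambda(uv)-(\Lambda u)v-u\,\Lambda v \ .
$$
Since $u$ has even degree, expanding the first term gives
$$
\delta_u(v)=\sum_{j=1}^d\left(i_j'u\wedge i_jv-i_ju\wedge i_j'v\right) \ .
$$
All elements of $A$ have even degree, so this formula shows that $\delta_u$ is a derivation of $A$. Finally, $\Lambda\omega=d$ implies
$$
\delta_u(\omega)=[\Lambda,L]u-d\cdot u=-k\,u \ ,
$$
and we take $\delta=-\frac{1}{k}\delta_u$.
\end{proof}

\section{The cohomology ring and its derivations}\label{s:der}

In this section $G$ is a compact connected simple Lie group of rank $r$, and $H$ is any closed connected subgroup of rank $r$.

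\subsection{Some invariant theory}

Let $\TT$ be the Lie algebra of a maximal torus of $H$, with an inner product invariant under the Weyl group $W_G$. By Chevalley's theorem the rings of invariants are polynomial rings on homogeneous generators,
$$
\R[\TT]^{W_G}=\R[P_1,\ldots,P_r]\ \subset\ R=\R[\TT]^{W_H}=\R[Q_1,\ldots,Q_r] \ .
$$
We order the degrees $d_j$ of the $P_j$ increasingly. Then $d_1=2$, and $d_r=h$ is the Coxeter number. Both of these degrees occur only once. We take $P_1(x)=\frac12|x|^2$. For these and the following facts on reflection groups see~\cite[Chapter~3]{Hu}.

Borel's theorem~\cite{B} states that
$$
H^*(G/H)=R/I \ , \qquad I=(P_1,\ldots,P_r) \ ,
$$
where polynomials of degree $k$ represent classes of degree $2k$. As $R/I$ is finite-dimensional, $P_1,\ldots,P_r$ is a regular sequence in $R$.

The gradient of $P_j$ defines a derivation $\xi_j(Q)=\langle dP_j,dQ\rangle$ of $R$, which raises polynomial degrees by $d_j-2$. In particular $\xi_1$ is the Euler derivation. The polynomials
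$$
\Gamma_{ij}=\xi_j(P_i)=\langle dP_i,dP_j\rangle
$$
are $W_G$-invariant and homogeneous of positive degree. They therefore lie in $I$, and the $\xi_j$ descend to derivations of $H^*(G/H)$.

The next lemma is the non-degeneracy property underlying K.~Saito's flat structure on the orbit space~\cite{Sa}. We include the short proof.

\begin{lem}\label{l:Saito}
There is an invertible real matrix $K$ such that $\Gamma\equiv P_r\cdot K$ modulo $(P_1,\ldots,P_{r-1})$.
\end{lem}
\begin{proof}
Each $\Gamma_{ij}$ is a polynomial in $P_1,\ldots,P_r$, and its degree on $\TT$ is $d_i+d_j-2$, strictly between $0$ and $2h$. So the congruence holds for some constant matrix $K$.

A Coxeter element of $W_G$ has an eigenvector $v\in\TT\otimes\C$ with eigenvalue $\zeta=e^{2\pi i/h}$ on which no root vanishes, see~\cite[3.19]{Hu}. From $P_j(v)=P_j(\zeta v)=\zeta^{d_j}P_j(v)$ we get $P_j(v)=0$ for $j<r$. Thus $\det\Gamma(v)=P_r(v)^r\det K$. On the other hand, $\det\Gamma$ is the square of the Jacobian determinant of $P_1,\ldots,P_r$ in orthonormal coordinates. This Jacobian is a non-zero multiple of the product of the positive roots, see~\cite[3.13]{Hu}, and so does not vanish at $v$.
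\end{proof}

\subsection{The module of derivations}

\begin{thm}\label{t:der}
Every derivation of $A=H^*(G/H)$ has the form $a_1\xi_1+\ldots+a_r\xi_r$ with $a_j\in A$.
\end{thm}
When $H$ is a torus, this is closely related to the description of harmonic $1$-forms for reflection groups, known for the symmetric groups by work of Alfano; see the discussion by Swanson and Wallach~\cite{SW}.
\begin{proof}
Consider the $r\times r$ matrices over $R$ given by $J_{ik}=\partial P_i/\partial Q_k$ and $\Xi_{kj}=\xi_j(Q_k)$. The chain rule gives $J\Xi=\Gamma$. We pass to the ring
$$
B=R/(P_1,\ldots,P_{r-1}) \ ,
$$
in which $P_r$ is not a zero divisor, and for which $A=B/P_rB$. By Lemma~\ref{l:Saito},
\begin{equation}\label{eq:factor}
J\,\Xi=P_r\cdot K \qquad\textrm{over}\ B \ .
\end{equation}
Taking determinants, we see that $\det J$ is not a zero divisor in $B$. Multiplying by the adjugate matrix then shows that $J\colon B^r\to B^r$ is injective.

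Let $\delta$ be a derivation of $A$, and choose $y=(y_1,\ldots,y_r)\in B^r$ with $y_k$ lifting $\delta(Q_k)$. As $P_i=0$ in $A$, we have $\sum_kJ_{ik}\delta(Q_k)=\delta(P_i)=0$ in $A$. This means that $Jy=P_r\cdot z$ for some $z\in B^r$. Put $a=K^{-1}z$. By~\eqref{eq:factor} we have $J(y-\Xi a)=0$, and so $y=\Xi a$. Thus $\delta$ and $\sum_ja_j\xi_j$ agree on the generators $Q_k$ of $A$.
\end{proof}

Comparing degrees we obtain the following, whose first part is the theorem of Shiga and Tezuka~\cite{ST}.

\begin{cor}\label{c:low}
The algebra $H^*(G/H)$ has no non-zero derivations of negative degree. Its derivations of degree zero are the real multiples of the Euler derivation.
\end{cor}

\section{Geometric formality of flag manifolds}\label{s:class}

\subsection{A numerical obstruction}

Let $m_G(k)$ be the number of the $P_j$ of polynomial degree $k$, and let $m_H(k)$ be the corresponding number for the $Q_j$.

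\begin{prop}\label{p:num}
Let $G/H$ be an irreducible flag manifold whose cohomology ring embeds in an exterior algebra. Then
\begin{equation}\label{eq:num}
m_H(k)\leq m_G(k)+m_G(k+1) \qquad\textrm{for all}\quad k\geq 1 \ .
\end{equation}
\end{prop}
\begin{proof}
Let $\omega\in R$ be the linear form representing a K\"ahler class. By Proposition~\ref{p:Lef} and Theorem~\ref{t:der}, every class of positive degree lies in the ideal generated by $\xi_1(\omega),\ldots,\xi_r(\omega)$. Therefore the ideal $R_+\subset R$ of polynomials without constant term is generated by the $P_j$ and the $\xi_j(\omega)$. These have degrees $d_j$ and $d_j-1$ respectively, and their classes span the graded vector space $R_+/R_+^2$. In degree $k$ this space has dimension $m_H(k)$.
\end{proof}

\subsection{The classification}

Here is our main result.

\begin{thm}\label{t:main}
For a generalized flag manifold $X$ the following are equivalent:
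\begin{enumerate}
\item $X$ is geometrically formal;
\item $H^*(X)$ embeds in the cohomology ring of some closed oriented geometrically formal manifold;
\item $H^*(X)$ embeds in the exterior algebra of some finite-dimensional real vector space;
\item every irreducible factor of $X$ appears in Figure~\ref{list}.
\end{enumerate}
\end{thm}
Since $b_2(F_n)=2$, the theorem contains~\cite[Theorem~1]{KT2}. The space $Z$ is a true exception in the list. It has the Betti numbers of $\C P^5$ and $Q^5$, but is not homotopy equivalent to either of them; compare~\cite{KTh}.
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{l:eval}.

Assume (3). The cohomology of each factor of $X$ is a subalgebra of $H^*(X)$, so we may suppose that $X=G/H$ is irreducible. Then~\eqref{eq:num} holds. Up to conjugation, $H$ is obtained by deleting a non-empty set of nodes from the Dynkin diagram of $G$. The number of deleted nodes is the dimension of the center of $H$, which is $m_H(1)$. The remaining diagram is that of the semisimple part of $H$, and its number of components is $m_H(2)$.

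For $k=1$ the inequality~\eqref{eq:num} reads $m_H(1)\leq 1$. So exactly one node is deleted. If $G$ is of type $A$, then $X$ is a Grassmannian.

If $G$ is not of type $A$, then $m_G(3)=0$, and~\eqref{eq:num} for $k=2$ reads $m_H(2)\leq 1$. So the deleted node is an end of the diagram. For the types $B$, $C$, $D$ and $G_2$, every end gives a space in Figure~\ref{list}. The same is true for the two ends of $E_6$ which leave $D_5$, and for the end of $E_7$ which leaves $E_6$. All other ends are listed in Figure~\ref{exc}. In each case the last column gives a degree $k$ with $m_H(k)>0$ and $m_G(k)=m_G(k+1)=0$, contradicting~\eqref{eq:num}. This proves (4).

\begin{figure}[ht]
\begin{tabular}{|c|l|c|l|c|} \hline
$G$ & degrees for $G$ & remaining diagram & degrees for $H$ & $k$ \\ \hline\hline
$F_4$ & $2,6,8,12$ & $B_3$ or $C_3$ & $1,2,4,6$ & $4$ \\ \hline
$E_6$ & $2,5,6,8,9,12$ & $A_5$ & $1,2,3,4,5,6$ & $3$ \\ \hline
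$E_7$ & $2,6,8,10,12,14,18$ & $A_6$ & $1,2,3,4,5,6,7$ & $3$ \\
 & & $D_6$ & $1,2,4,6,6,8,10$ & $4$ \\ \hline
$E_8$ & $2,8,12,14,18,20,24,30$ & $A_7$ & $1,2,3,4,5,6,7,8$ & $3$ \\
 & & $D_7$ & $1,2,4,6,7,8,10,12$ & $4$ \\
 & & $E_7$ & $1,2,6,8,10,12,14,18$ & $6$ \\ \hline
\end{tabular}
\caption{The excluded ends of the exceptional Dynkin diagrams}\label{exc}
\end{figure}

Finally, assume (4). On a compact symmetric space the harmonic forms are the parallel ones, so the symmetric metric is formal. This deals with all entries of Figure~\ref{list} except $Z$. The degrees for $G_2$ and $U(2)$ are $2,6$ and $1,2$, so that the Poincar\'e polynomial of $Z$ is
$$
\frac{(1-t^4)(1-t^{12})}{(1-t^2)(1-t^4)}=1+t^2+\ldots+t^{10} \ .
$$
Hence, for any K\"ahler metric on $Z$, the powers of the K\"ahler form span the space of harmonic forms, and the metric is formal. By the K\"unneth theorem a Riemannian product of formal metrics is formal. This proves (1).
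\end{proof}

\subsection{Maps from Euclidean space}

A closed oriented Riemannian $n$-manifold $M$ is called quasiregularly elliptic if there is a non-constant quasiregular map $\R^n\to M$. Heikkil\"a and Pankka~\cite{HP} proved that $H^*(M)$ then embeds in $\Ext\R^n$. The manifold is called elliptic if there is a Lipschitz map $\R^n\to M$ of positive asymptotic degree. Berdnikov, Guth and Manin~\cite[Theorem~C]{BGM} proved that if $M$ is simply connected and formal in the sense of Sullivan, then ellipticity is equivalent to the existence of such an embedding. Flag manifolds are simply connected and K\"ahler, hence formal in this sense~\cite{DGMS}. Lemma~\ref{l:eval} and Theorem~\ref{t:main} now give:

\begin{cor}
A generalized flag manifold is elliptic if and only if all its irreducible factors appear in Figure~\ref{list}. No other generalized flag manifold is quasiregularly elliptic.
\end{cor}

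\section{Other homogeneous spaces of positive Euler characteristic}\label{s:equal}

If $H$ is not the centralizer of a torus, then $H^*(G/H)$ is not a Lefschetz algebra. In its place we use the invariance under the Hodge star from Lemma~\ref{l:eval}.

\begin{thm}\label{t:equal}
Let $G$ be compact, connected and simple, and let $H$ be a closed connected subgroup of equal rank with $b_2(G/H)>0$. Suppose that a closed oriented manifold $M$ is geometrically formal, and that $H^*(M)\cong H^*(G/H)\otimes A'$ for some graded algebra $A'$. Then $G/H$ is one of the flag manifolds in Figure~\ref{list}.
\end{thm}
The commutator used in the proof was considered, for other purposes, by Grosjean and Nagy~\cite[Section~4]{GN}.
\begin{proof}
Put $A=H^*(G/H)$ and $n=\dim G/H$. Using a formal metric, we identify $A\otimes A'$ with a $*$-invariant subalgebra of $\Ext T_p^*M$. Choose $0\neq\omega\in A^2$, and write
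$$
\omega=\sum_{j=1}^m\lambda_j\,e_j\wedge e_j'
$$
with $\lambda_j>0$ and orthonormal covectors $e_j,e_j'$, whose span we call $U$. Multiplication $L$ by $\omega$ preserves $A\otimes A'$, and so does its adjoint $L^*=\pm *L*=\sum_j\lambda_ji_j'i_j$. Extend the $e_j,e_j'$ to an orthonormal basis, and let $N_j$ be the derivation of $\Ext T_p^*M$ which fixes $e_j$ and $e_j'$ and annihilates the other basis vectors. Then $[L,L^*]=\sum_j\lambda_j^2(N_j-1)$. Thus
$$
D=\sum_{j=1}^m\lambda_j^2N_j
$$
restricts to a derivation of $A\otimes A'$ of degree zero.

Let $\{a_s\}$ be a homogeneous basis of $A'$ containing $1$, and write $D(u)=\sum_sD_s(u)\otimes a_s$ for $u\in A$. Each $D_s$ is a derivation of $A$ of degree $-\deg a_s$. By Corollary~\ref{c:low} there is a constant $c$ such that $D$ acts on $A^k$ as multiplication by $ck$, for all $k$. The equation $D\omega=2c\,\omega$ shows that $\lambda_j^2=c$ for all $j$. So $D=c\sum_jN_j$ with $c>0$, and the $k$-forms on which $D$ acts by $ck$ are exactly those in $\Ext^kU$. We conclude that $A\subset\Ext U$, and in particular $n\leq 2m$. Since $\omega^m\neq 0$, it follows that $\omega^{n/2}\neq 0$.

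The class $\omega$ is represented by a $W_H$-invariant linear form $\langle x,\cdot\rangle$ on $\TT$. All roots of $H$ vanish on $x$, so $H$ is contained in the centralizer $C$ of $x$. This is the centralizer of a torus, and is connected. The linear form is $W_C$-invariant, so $\omega$ is pulled back from $G/C$. Now $\omega^{n/2}\neq 0$ forces $\dim G/C\geq n$, and hence $H=C$. Thus $G/H$ is a flag manifold, and Theorem~\ref{t:main} applies.
\end{proof}

A compact simply connected homogeneous space of positive Euler characteristic is a product of spaces $G_i/H_i$, with $G_i$ simple and $H_i$ a proper connected subgroup of equal rank. We obtain:

\begin{cor}
If such a product is geometrically formal, then every factor with $b_2>0$ appears in Figure~\ref{list}. If all factors have $b_2>0$, then this condition is also sufficient.
\end{cor}

\section{Chern numbers of partial flag manifolds}\label{s:Chern}

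Let $N=n_1+\ldots+n_k$, and let $X(n_1,\ldots,n_k)$ be the variety of flags in $\C^N$ whose successive quotients have dimensions $n_1,\ldots,n_k$. Its complex dimension is $d=\sum_{i<j}n_in_j$. The invariant complex structures on
$$
F=SU(N)/S(U(n_1)\times\ldots\times U(n_k))
$$
correspond to the orderings of the $k$ blocks, and yield these varieties, see~\cite{BH}. Two of them are biholomorphic if and only if the sequences of block sizes agree up to reversal. We evaluate Chern numbers using the complex orientation.

\begin{thm}\label{t:Chern}
The Chern number $c_1^d$ has the following properties.
\begin{enumerate}
\item It takes the same value on all invariant complex structures of $F$ if and only if these are all biholomorphic, that is, if and only if $k\leq 2$ or $n_1=\ldots=n_k$.
\item For $k=3$ and fixed $F$, it is a strictly increasing function of the size of the middle block. In particular it determines an invariant complex structure up to biholomorphism.
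\item For every sufficiently large $N\equiv 3\pmod 4$, some $F$ carries two invariant complex structures which are not biholomorphic and have the same $c_1^d$.
\end{enumerate}
\end{thm}
For the block sizes $n,1,1$, part (2) is the Corollary of~\cite[Section~7]{KT2}.
\begin{proof}
The degree formula of Borel and Hirzebruch~\cite[24.10]{BH} is
$$
c_1^d=d!\prod_\alpha\frac{\langle\gamma,\alpha\rangle}{\langle\rho,\alpha\rangle} \ ,
$$
where $\alpha$ runs over the positive complementary roots, $\gamma$ is their sum, and $\rho$ is half the sum of all positive roots. On the $i$-th block the coordinates of $\gamma$ are $N-t_i$, where $t_i=2(n_1+\ldots+n_{i-1})+n_i$. Therefore
\begin{equation}\label{eq:deg}
c_1^d(X(n_1,\ldots,n_k))=\kappa\prod_{i<j}(t_j-t_i)^{n_in_j} \ , \qquad
\kappa=d!\,\frac{\prod_{i}\prod_{s<n_i}s!}{\prod_{s<N}s!} \ .
\end{equation}
The constant $\kappa$ does not depend on the ordering. For $(1,1,2)$ and $(1,2,1)$ this gives the known values $4500$ and $4860$.

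Consider two adjacent blocks of sizes $p<q$. In the order $(p,q)$ their $t$-values are $c-q$ and $c+p$, for a certain $c$. After interchanging them, these same blocks have the values $c+q$ and $c-p$, while the other $t$-values are unchanged. For $\tau>q$ put
$$
\psi(\tau)=\left(\frac{\tau+q}{\tau-q}\right)^p\left(\frac{\tau-p}{\tau+p}\right)^q \ ,
$$
and for a sequence $a=(a_1,\ldots,a_l)$ of positive integers put
$$
\Psi(a)=\prod_{j=1}^l\psi(\tau_j)^{a_j} \ , \qquad \tau_j=p+q+2(a_1+\ldots+a_{j-1})+a_j \ .
$$
If $\bar b$ denotes the reversal of a sequence $b$, then~\eqref{eq:deg} gives
\begin{equation}\label{eq:swap}
\frac{c_1^d(X(\bar b,p,q,a))}{c_1^d(X(\bar b,q,p,a))}=\frac{\Psi(a)}{\Psi(b)} \ .
\end{equation}
Moreover,
$$
\log\psi(\tau)=2pq\sum_{s\geq 1}\frac{q^{2s}-p^{2s}}{(2s+1)\,\tau^{2s+1}}>0 \ .
$$
So the ratio~\eqref{eq:swap} is larger than $1$ if $b$ is empty and $a$ is not. This proves (1). It also proves (2), because for $k=3$ an ordering is determined up to reversal by its middle entry.

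For (3) take $p=1$ and $q=2$, and write $N=2m+3$ with $m$ even. There are at least $2^{m/2}$ sequences $a$ with entries in $\{1,2\}$ and sum $m$. For each of them the $\tau_j$ are distinct integers between $4$ and $2m+2$, and
$$
\Psi(a)=\prod_j\left(\frac{(\tau_j+2)(\tau_j-1)^2}{(\tau_j-2)(\tau_j+1)^2}\right)^{a_j} \ .
$$
With $T=2m+4$, both the numerator and the denominator of this product divide $(T!)^6$. The exponent of a prime $\ell\leq T$ in $T!$ is at most $2T/\ell$, so its exponent in $\Psi(a)$ takes at most $25T/\ell$ values. If $\nu$ is the number of primes up to $T$, then the number of values of $\Psi(a)$ is at most
$$
\prod_{\ell\leq T}\frac{25T}{\ell}\leq\frac{(25T)^\nu}{\nu!}\leq\left(\frac{25eT}{\nu}\right)^\nu=e^{o(m)} \ ,
$$
because $\nu/T\to 0$. For large $m$ we therefore find two such sequences $a\neq b$ with $\Psi(a)=\Psi(b)$. By~\eqref{eq:swap}, the orderings $(\bar b,1,2,a)$ and $(\bar b,2,1,a)$ give the same $c_1^d$. They are not equal. The reversal of the first is $(\bar a,2,1,b)$, which differs from the second because $a\neq b$ and both have sum $m$.
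\end{proof}

\section{Final remarks}\label{s:final}

Among the simply connected spaces $G/H$ of positive Euler characteristic with $G$ simple, Theorem~\ref{t:equal} leaves only those with $H$ semisimple. One might expect the non-symmetric ones to be excluded by Lemma~\ref{l:eval} as well, apart from obvious cases like $G_2/SU(3)=S^6$. The following example shows that this is not so.

\begin{ex}
The Wallach spaces $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$ have dimension $3s$, with $s=4$ and $s=8$ respectively. Their cohomology ring is the coinvariant algebra of the symmetric group on three letters, compare~\cite{AZ}:
$$
A=\R[x,y]/\left(x^2+y^2,\ \operatorname{Im}(x+iy)^3\right) \ , \qquad \deg x=\deg y=s \ .
$$
Write $\R^{3s}=\C^3\oplus(\R^{s-2})^3$. Let $\theta_{12},\theta_{13},\theta_{23}$ be the complex coordinate $1$-forms of $\C^3$, and put $\theta_{ji}=\overline{\theta_{ij}}$. Let $\sigma_1,\sigma_2,\sigma_3$ be the volume forms of the other three summands, and define
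$$
\varepsilon_1=\sigma_1\wedge\theta_{12}\wedge\theta_{13} \ , \qquad
\varepsilon_2=\sigma_2\wedge\theta_{21}\wedge\theta_{23} \ , \qquad
\varepsilon_3=\sigma_3\wedge\theta_{31}\wedge\theta_{32} \ .
$$
Then $\varepsilon_i\wedge\overline{\varepsilon_j}=0$ for all $i$ and $j$, since either $\sigma_i$ or $\theta_{ij}$ occurs twice. On the other hand $\varepsilon_1\varepsilon_2\varepsilon_3\neq 0$. Put $w=\mu(\varepsilon_1+\varepsilon_2+\varepsilon_3)$, with $\mu\in\C^*$ chosen so that $w^3$ is real. The assignment $x+iy\mapsto w$ defines a homomorphism $A\to\Ext\R^{3s}$. It is non-zero in the top degree, and hence is an embedding. For $\{i,j,k\}=\{1,2,3\}$ the form $*\overline{\varepsilon_i}$ is a multiple of $\varepsilon_j\varepsilon_k$, by a factor independent of $i$. So $*\overline w$ is a multiple of $w^2$, and the image of $A$ is invariant under the Hodge star.
\end{ex}

Thus these two spaces satisfy the conclusion of Lemma~\ref{l:eval}, in contrast with $F_1=SU(3)/T^2$, which has the same ring with $s=2$. We do not know whether they admit formal metrics. A negative answer would require more than the algebra of harmonic forms at a single point.

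The examples in part (3) of Theorem~\ref{t:Chern} are obtained by counting, and the argument controls only $c_1^d$. It remains open whether all Chern numbers taken together determine an invariant complex structure of a flag manifold up to biholomorphism.

\begin{thebibliography}{99}

\bibitem{AZ} M.~Amann and W.~Ziller, \emph{Geometrically formal homogeneous metrics of positive curvature}, J. Geom. Anal. \textbf{26} (2016); arXiv:1407.6201.

\bibitem{BGM} A.~Berdnikov, L.~Guth and F.~Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi \textbf{12} (2024).

\bibitem{B} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{BH} A.~Borel and F.~Hirzebruch, \emph{Characteristic classes and homogeneous spaces I, II}, Amer. J. Math. \textbf{80} (1958), 458--538; \textbf{81} (1959), 315--382.

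\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{GNO} L.~Grama, C.~J.~C.~Negreiros and A.~R.~Oliveira, \emph{Invariant almost complex geometry on flag manifolds: geometric formality and Chern numbers}, arXiv:1506.08741.

\bibitem{GN} J.-F.~Grosjean and P.-A.~Nagy, \emph{On the cohomology algebra of some classes of geometrically formal manifolds}, Proc. London Math. Soc. \textbf{98} (2009); arXiv:math/0606095.

\bibitem{HP} S.~Heikkil\"a and P.~Pankka, \emph{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. \textbf{201} (2025); arXiv:2302.11440.

\bibitem{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{K} D.~Kotschick, \emph{On products of harmonic forms}, Duke Math. J. \textbf{107} (2001), 521--531.

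\bibitem{KT1} D.~Kotschick and S.~Terzi\'c, \emph{On formality of generalized symmetric spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003); arXiv:math/0106135.

\bibitem{KT2} D.~Kotschick and S.~Terzi\'c, \emph{Chern numbers and the geometry of partial flag manifolds}, Comment. Math. Helv. \textbf{84} (2009); arXiv:0709.3026.

\bibitem{KT3} D.~Kotschick and S.~Terzi\'c, \emph{Geometric formality of homogeneous spaces and of biquotients}, Pacific J. Math. \textbf{249} (2011); arXiv:0901.2267.

\bibitem{KTh} D.~Kotschick and D.~K.~Thung, \emph{The complex geometry of two exceptional flag manifolds}, arXiv:1910.02557.

\bibitem{LZ} P.~Li and W.~Zhao, \emph{Combinatorial identities and Chern numbers of complex flag manifolds}, arXiv:1702.01698.

\bibitem{N} P.-A.~Nagy, \emph{On length and product of harmonic forms in K\"ahler geometry}, Math. Z. \textbf{254} (2006); arXiv:math/0406341.

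\bibitem{Sa} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 535--579.

\bibitem{ST} H.~Shiga and M.~Tezuka, \emph{Rational fibrations, homogeneous spaces with positive Euler characteristics and Jacobians}, Ann. Inst. Fourier \textbf{37} (1987), 81--106.

\bibitem{SW} J.~P.~Swanson and N.~R.~Wallach, \emph{Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds}, arXiv:2109.03407.

\end{thebibliography}

\end{document}
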